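\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{Trace}
\newcommand{\Ric}{\mathrm{Ric}^N}

\begin{document}

\title{Biharmonic hypersurfaces and the distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

\begin{quote}
{\footnotesize We give a short proof of Ou's equations for biharmonic
hypersurfaces in an arbitrary Riemannian manifold, starting from the
definition of the bienergy. To first order, the bienergy of a map near
a hypersurface depends on only one component of the tension field, and
the chain rule expresses this component through the signed distance
function. Differentiating it gives both equations at once. The proof
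does not pass through the bitension field, and it uses a single
curvature identity, obtained by tracing the definition of curvature.}
\end{quote}

\section{Biharmonic maps and hypersurfaces}

We work in the smooth category. No compactness, completeness or
orientability is assumed, and hypersurfaces may be one-sided.\\

The bienergy of a map $\varphi:(M,g)\longrightarrow (N,h)$ over a
compact set $\Omega\subset M$ is
\[
E^2(\varphi,\Omega)=\frac12\int_\Omega|\tau(\varphi)|^2\,{\rm d}v_g,
\qquad \tau(\varphi)=\tr_g\nabla{\rm d}\varphi .
\]
One calls $\varphi$ {\bf biharmonic} when
$\frac{\rm d}{{\rm d}t}\big|_{t=0}E^2(\varphi_t,\Omega)=0$ for every
$\Omega$ and every variation $\varphi_t$ of $\varphi$ supported in the
interior of $\Omega$. The metric $g$ stays fixed during the variation.
A {\bf biharmonic hypersurface} is a biharmonic isometric immersion of
codimension one. Ou \cite[Theorem 2.1]{Ou} characterized these
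hypersurfaces by a normal and a tangential equation for the mean
curvature, restated below as Theorem \ref{main}.\\

The earlier work closest to this note is the following.
\begin{itemize}
\item[1.] {\em The first variation for general maps}: Jiang \cite{Ji1}
proved that, for a variation with variation field $V$,
\begin{equation}\label{Jiang}
\frac{\rm d}{{\rm d}t}\Big|_{t=0}E^2(\varphi_t,\Omega)
=\int_\Omega\langle\tau^2(\varphi),V\rangle\,{\rm d}v_g,
\end{equation}
where $\tau^2(\varphi)=\tr_g\nabla^2\tau(\varphi)
-\tr_gR^N({\rm d}\varphi,\tau(\varphi)){\rm d}\varphi$ is the
bitension field. Every derivation of the hypersurface equations known
to us starts from this result.
\item[2.] {\em Splitting the bitension field}: Equations for
submanifolds in local frames go back to Jiang \cite{Ji2}; for their
invariant form in space forms see \cite{Ch}, \cite{CMO}. For a
hypersurface in a general manifold, Loubeau and Montaldo \cite{LM}
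found the normal part of $\tau^2(\varphi)$. Ou \cite{Ou} obtained both
parts by computing the rough Laplacian of the unit normal with the
Codazzi equation. The splitting in any codimension is given in
\cite[Theorem 2.1]{BMO}.
\item[3.] {\em The stress-energy tensor}: Up to sign, the tangential
part of $\tau^2(\varphi)$ is the divergence of a symmetric tensor
introduced by Jiang. Loubeau, Montaldo and Oniciuc \cite{LMO} showed
that this tensor arises from varying $g$. The Codazzi equation turns
its divergence into Ou's tangential equation.
\item[4.] {\em Ambient functions}: Vieira \cite[Theorem 4]{Vi}, who
quotes Ou's theorem, found the left-hand sides of both equations as
coefficients in a formula for the bilaplacian of the restriction of an
ambient function. The signed distance function is a familiar tool for
varying curvature integrals of Euclidean hypersurfaces; see, for
example, \cite{DN}.
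\end{itemize}

In Section 2 we prove Ou's theorem without using any of these results.
The usual route differentiates the whole vector $\tau(\varphi_t)$ to
get (\ref{Jiang}), and then takes the answer apart. But
$\tau(\varphi)$ is normal to the hypersurface, so the other components
of $\tau(\varphi_t)$ contribute only $O(t^2)$ to the bienergy. We
discard them \emph{before} differentiating, and the two computations
are replaced by the derivative of one real-valued function. We then
recover the splitting of the bitension field as a corollary and
compare the two routes.

\section{The hypersurface equations by a scalar variation}

Let $\varphi:(M^m,g)\longrightarrow(N^{m+1},h)$ be an isometric
immersion, and identify $TM$ with ${\rm d}\varphi(TM)$. We write
$\nabla$ for the Levi-Civita connection of $N$, also along maps, and
set
\[
R^N(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]},\qquad
\Ric(Y,Z)=\tr R^N(\,\cdot\,,Y)Z .
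\]
The Ricci operator is given by $\langle\Ric(Y),Z\rangle=\Ric(Y,Z)$.
The operators $\grad$, $\Div$ and $\Delta=\Div\grad$ are those of
$(M,g)$, and $e_1,\dots,e_m$ is a local orthonormal frame of $M$. A
local unit normal $\xi$ determines the shape operator
$AX=-\nabla_X\xi$ and the mean curvature $H=\frac1m\tr A$, and we have
$\tau(\varphi)=mH\xi$.

A small piece of $M$ is embedded. Near it the signed distance $r$ from
this piece is smooth, and its gradient in $N$ is a unit vector field
extending $\xi$ (see \cite[Chapter 6]{Le}). We call this field $\xi$
too, and put $S=\nabla\xi$. The endomorphism $S$ of $TN$ is symmetric,
being the Hessian of $r$. Its image is orthogonal to the unit field
$\xi$, so $S\xi=0$ identically. Consequently
$\langle(\nabla_VS)\xi,\xi\rangle=-\langle S\nabla_V\xi,\xi\rangle=0$
for every $V$. Thus, along $M$, for $V=f\xi+X$ with $X$ tangent,
\begin{equation}\label{S}
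SV=-AX,\quad \tr S=-mH,\quad
\sum_{i=1}^m\langle(\nabla_VS)e_i,e_i\rangle=V(\tr S).
\end{equation}

\begin{theorem}[Ou \cite{Ou}]\label{main}
An isometric immersion $\varphi:M^m\longrightarrow N^{m+1}$ into any
Riemannian manifold is biharmonic exactly when
\begin{equation}\label{BH}
\begin{cases}
\Delta H-H|A|^2+H\,\Ric(\xi,\xi)=0,\\
2A(\grad H)+\frac m2\grad H^2-2H\,(\Ric(\xi))^\top=0.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi_t$ be a variation supported in the interior of a compact
set $\Omega$, with variation field $V=f\xi+X$. Near a given point of
$M$ and for small $t$, put
$u_t=\langle\tau(\varphi_t),\xi\circ\varphi_t\rangle$, and let
$\dot u$ be its $t$-derivative at $0$. The part of $\tau(\varphi_t)$
orthogonal to $\xi\circ\varphi_t$ vanishes at $t=0$, and $u_0=mH$.
Hence
\begin{equation}\label{red}
\tfrac12|\tau(\varphi_t)|^2=\tfrac12u_t^2+O(t^2)
=\tfrac12m^2H^2+t\,mH\dot u+O(t^2).
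\end{equation}
Taking the divergence of
${\rm d}(r\circ\varphi_t)=\langle\xi\circ\varphi_t,{\rm d}\varphi_t\rangle$
gives the chain rule
\begin{equation}\label{chain}
u_t=\Delta(r\circ\varphi_t)
-\sum_{i=1}^m\langle S\,{\rm d}\varphi_t(e_i),{\rm d}\varphi_t(e_i)\rangle .
\end{equation}
At $t=0$ we have $\partial_t(r\circ\varphi_t)=f$ and
$\nabla_{\partial_t}{\rm d}\varphi_t(e_i)=\nabla_{e_i}V$. So, by
(\ref{S}) and the symmetry of $S$,
\begin{equation}\label{udot}
\dot u=\Delta f-V(\tr S)-2\sum_{i=1}^m\langle S\nabla_{e_i}V,e_i\rangle .
\end{equation}

The definition of curvature says that
$(\nabla_YS)Z-(\nabla_ZS)Y=R^N(Y,Z)\xi$, and therefore
$\nabla_{e_i}(SV)=(\nabla_VS)e_i+S\nabla_{e_i}V+R^N(e_i,V)\xi$.
Pair this with $e_i$ and sum. By (\ref{S}) and
$\langle R^N(\xi,V)\xi,\xi\rangle=0$, we get
\begin{equation}\label{Ric}
-\Div(AX)=V(\tr S)+\sum_{i=1}^m\langle S\nabla_{e_i}V,e_i\rangle
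+\Ric(\xi,V).
\end{equation}
This holds for any field $V=f\xi+X$ along $M$. For $V=\xi$ it gives
$\xi(\tr S)=-|A|^2-\Ric(\xi,\xi)$, while $X(\tr S)=-mX(H)$ by
(\ref{S}). Eliminating the sum between (\ref{udot}) and (\ref{Ric}),
we find
\begin{align*}
\dot u&=\Delta f+2\Div(AX)+V(\tr S)+2\,\Ric(\xi,V)\\
&=\Delta f-f|A|^2+f\,\Ric(\xi,\xi)+2\Div(AX)-mX(H)+2\,\Ric(\xi,X).
\end{align*}

Denote the two left-hand sides in (\ref{BH}) by $P$ and $T$, in that
order. After multiplication by $H$, the last line becomes
\[
H\dot u=\langle P\xi-T,V\rangle+\Div\big(H\grad f-f\grad H+2HAX\big).
\]
Reversing $\xi$ reverses the signs of $f$, $H$ and $A$. So $P\xi-T$
and the field under the divergence do not depend on the choice of
$\xi$, and are defined on all of $M$. The latter field has compact
support in the interior of $\Omega$. By (\ref{red}) and the divergence
theorem,
\begin{equation}\label{FV}
\frac{\rm d}{{\rm d}t}\Big|_{t=0}E^2(\varphi_t,\Omega)
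=m\int_\Omega\langle P\xi-T,V\rangle\,{\rm d}v_g .
\end{equation}
Every compactly supported $V$ occurs here, by taking
$\varphi_t=\exp(tV)$. Hence $\varphi$ is biharmonic if and only if
$P\xi-T=0$. Since $T$ is tangent to $M$, this is (\ref{BH}).
\end{proof}

The proof also identifies the bitension field of a hypersurface,
whether or not it is biharmonic.

\begin{corollary}[\cite{Ou}]
With $P$ and $T$ as above, every isometric immersion
$\varphi:M^m\longrightarrow N^{m+1}$ satisfies
$(\tau^2(\varphi))^\perp=mP\xi$ and $(\tau^2(\varphi))^\top=-mT$.
\end{corollary}

\begin{proof}
The right-hand sides of (\ref{Jiang}) and (\ref{FV}) agree for all
compactly supported $V$.
\end{proof}

\begin{remark}
The tools in the proof of Theorem \ref{main} are classical. Equation
(\ref{chain}) is a case of the composition law of Eells and Sampson
\cite{ES}. Equation (\ref{Ric}) is the traced Ricci identity behind
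Bochner's formula. It amounts to the traced Riccati equation for
$V=\xi$ and to the traced Codazzi equation for tangent $V$. Obtaining
both from the Hessian of a distance function is the point of view of
\cite[Chapter 3]{Pe}. What we have not found in the literature is the
reduction (\ref{red}) to the function (\ref{chain}), and the resulting
derivation of (\ref{BH}).
\end{remark}

\begin{remark}
From the definition of biharmonicity, the usual route to (\ref{BH})
has two stages. The first proves (\ref{Jiang}), by commuting covariant
derivatives in $\varphi_t^{-1}TN$ and using the self-adjointness of the
Jacobi operator. The second expands the rough Laplacian of $H\xi$,
splits the curvature term, and computes the normal and tangential parts
of the rough Laplacian of $\xi$. The tangential part requires a second
commutation, the Codazzi equation. The proof above replaces both
stages, and is about as long as the second stage alone in \cite{Ou}.
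Its one extra ingredient is the signed distance function. In return,
the Laplacian is applied only to functions, no normal coordinates or
geodesic frames are chosen, and curvature enters only through
(\ref{Ric}).
\end{remark}

\end{document}
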